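# The exact cost of regularizing the norm of a random matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jain, Sah and Sawhney showed that the norm of an $n\times n$ matrix with i.i.d. entries of mean zero and variance one can be reduced to $C\sqrt{n/\varepsilon}$ by zeroing out an $\varepsilon n\times\varepsilon n$ submatrix. We determine the exact worst-case bound: for every $\varepsilon$ below an absolute constant it is $(1+o(1))\sqrt{n/\log\frac1{1-\varepsilon}}$. The entries need not be identically distributed, and a deterministic polynomial-time algorithm finds the submatrix. This follows from a bound that is sharp for every variance profile. We also determine, up to constants, the best norm attainable for each individual distribution.

## 1. Introduction

We consider two models of real random matrices.

- **(R)** $A$ is rectangular, with independent mean-zero entries.
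- **(S)** $A$ is symmetric, with independent mean-zero entries on and above the diagonal.

Write $\sigma_{ij}^2=\mathbb E A_{ij}^2$. Let $A^{I,J}$ be $A$ with the entries in $I\times J$ replaced by zeros. We write $\|\cdot\|$ for the operator and Euclidean norms, and $C,c$ for positive absolute constants. Running times count operations on real numbers.

### Previous results

Feige and Ofek [FO] and Le, Levina and Vershynin [LLV] studied norm regularization for random graphs. For $n\times n$ matrices with i.i.d. entries of mean zero and variance one, the following is known.

- Rebrova and Vershynin [RV] proved that, with probability $1-Ce^{-c\varepsilon n}$, zeroing out some $\varepsilon n\times\varepsilon n$ submatrix gives norm at most $C\log(1/\varepsilon)\sqrt{n/\varepsilon}$. They showed that one cannot in general beat $c\sqrt{n/\varepsilon}$.
- Rebrova [R] treated symmetrically distributed entries. With probability $1-n^{0.1-r}$, deleting the $\varepsilon n$ rows and columns of largest norm gives norm at most $Cr\sqrt{\log(1/\varepsilon)\log\log n}\,\sqrt{n/\varepsilon}$.
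- Jain, Sah and Sawhney [JSS] improved the bound of [RV] to $C\sqrt{n/\varepsilon}$, with probability $1-2e^{-c\varepsilon n}$. They also covered symmetric matrices and gave a polynomial-time algorithm.

To my knowledge, [JSS] is the best previous result. It leaves the constant undetermined, and its proof uses identical distribution.

### New results

**Theorem 1 (the exact bound).** There is an absolute constant $\varepsilon_0>0$ such that the following holds. Let $A$ be $n\times n$, in either model, with all $\sigma_{ij}\le1$. Let $0<\varepsilon\le\varepsilon_0$ and $0<\delta\le1$. With probability at least $1-2e^{-c\delta^2\varepsilon n}$, a deterministic polynomial-time algorithm finds sets $I,J$ of size $\lfloor\varepsilon n\rfloor$ with
$$\|A^{I,J}\|\le(1+\delta)\sqrt{\frac{n}{\log\frac1{1-\varepsilon}}}.$$

Conversely, fix $\varepsilon,\delta\in(0,1)$. There are i.i.d. entry laws of mean zero and variance one, depending on $n$, for which the following holds with probability tending to one. Every modification of an $\lfloor\varepsilon n\rfloor\times\lfloor\varepsilon n\rfloor$ submatrix leaves norm at least $(1-\delta)\sqrt{n/\log\frac1{1-\varepsilon}}$.

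Taking $\delta=\varepsilon/4$ gives $\|A^{I,J}\|\le\sqrt{n/\varepsilon}$, with constant one. Taking $\delta=1$ gives all three main theorems of [JSS] without identical distribution. (For $\varepsilon>\varepsilon_0$, use $\varepsilon_0$ and enlarge the sets, as Theorem 2 permits.)

Our $\varepsilon_0$ is very small and has not been optimized, but some restriction on $\varepsilon$ is necessary. For a Gaussian matrix in model (R), the untouched rows have norm at least $c\sqrt n$, whereas $1/\log\frac1{1-\varepsilon}\to0$ as $\varepsilon\to1$.

Theorem 1 follows from a result for arbitrary variances. Let $\sigma^2$ be the largest sum of the $\sigma_{ij}^2$ along a row or column, or, in model (S), along the main diagonal. Put
$$R(t)=\sum_i\Big(1-\prod_j\Big(1-\frac{\sigma_{ij}^2}{t^2}\Big)\Big),\qquad V(t)=\sum_{i,j}\frac{\sigma_{ij}^2}{t^2}.$$
Define $R'(t)$ like $R(t)$, with rows and columns exchanged.

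**Theorem 2 (every variance profile).** A deterministic polynomial-time algorithm, given only $A$ and $t>0$, returns sets $I,J$ such that $\|A^{I',J'}\|\le t$ for all $I'\supseteq I$ and $J'\supseteq J$. In model (S) we have $I=J$ and take $I'=J'$. There is an absolute constant $C_0$ such that, for $t\ge C_0\sigma$ and $h\ge1$, with probability at least $1-e^{-h}$,
$$|I|\le R(t)+C\big(\sqrt{V(t)h}+h\big),\qquad |J|\le R'(t)+C\big(\sqrt{V(t)h}+h\big).$$

*Sharpness.* The main terms are optimal for every profile. Take $\tau>t$, and let $A_{ij}=\pm\tau$ with probability $\sigma_{ij}^2/(2\tau^2)$ each, and $A_{ij}=0$ otherwise. If a modification on $I\times J$ has norm less than $\tau$, then $I$ contains every nonzero row. The number of such rows has mean $R(\tau)$, and variance at most $CV(\tau)$ by the Efron–Stein inequality. Now let $\tau\downarrow t$. The same applies to columns.

Theorems 1 and 2 concern the worst distribution with given variances. The next theorem concerns each distribution separately. A *line* is a row or a column; in model (S), row $i$ and column $i$ count as one line.

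**Theorem 3 (every distribution).** Let $A$ be $n\times n$, in either model, with $n\ge2$ and all $\sigma_{ij}\le1$. Let $q\ge\sqrt n$ and $r,h\ge1$.

(a) With probability at least $1-2n^{-r}$, every submatrix whose lines have norm at most $q$ has operator norm at most $Crq$. In model (S) we consider principal submatrices.

(b) Let $\mu$ be the expected number of lines of $A$ with norm greater than $q$. With probability at least $1-3e^{-h}$, there exist $I,J$ of size at most $C(\mu+h)$ with $\|A^{I,J}\|\le Cq$.

Any modification with norm at most $q$ must meet every line of norm greater than $q$. Thus (b) is optimal for each distribution, up to the constants and the term $h$.

**Corollary 4.** Let $A$ be as in Theorem 3, and let $0<\varepsilon\le1/20$.

(a) With probability at least $1-2n^{-r}-e^{-\varepsilon n/2}$, deleting the $\lfloor\varepsilon n\rfloor$ rows and $\lfloor\varepsilon n\rfloor$ columns of largest norm gives norm at most $Cr\sqrt{n/\varepsilon}$.

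(b) Suppose $|A_{ij}|\le K\sqrt n$, where $K\ge1$. With probability at least $1-3e^{-c\varepsilon n}$, there exist $I,J$ of size at most $\varepsilon n$ with
$$\|A^{I,J}\|\le CK\sqrt{n\,\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)}}.$$

Part (a) removes both logarithmic factors from [R], together with the assumptions of symmetric and identical distribution.

### Method and credit

As in [RV, JSS], we split the entries by size. We first show that regularizing the small entries has only a second-order cost (Section 3). Deleting all the large entries would lose a constant factor, so we put back enough of them using a deterministic selection theorem (Section 4). Section 5 shows that the resulting gains outweigh the second-order costs.

Section 3 combines Bourgain's decoupling of the Gram matrix [B] with ideas from robust statistics: spectral filtering [DKK+], and truncated empirical processes with randomized rounding [DL, DKP]. Section 4 is in the spirit of Bourgain and Tzafriri [BT]. It uses the barrier method of Batson, Spielman and Srivastava [BSS], with higher-rank updates as in [CHS]. Section 7 adapts the light/heavy decomposition of Kahn and Szemerédi [FKS], also used in [FO, R].

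## 2. Tools

Let $P_S$ be the coordinate projection onto $S$, and write $M^S=M^{S,S}$. For symmetric $M$ we have $M^S=MP_{S^c}+P_{S^c}MP_S$. Hence, as in [RV],
$$\|M^S\|\le2\|MP_{S^c}\|\le2\|M\|.\tag{1}$$

We use Bernstein's inequality and the following standard facts.

**(T1)** A sum of independent $[0,1]$-valued variables with mean at most $\mu$ is at least $L>0$ with probability at most $(e\mu/L)^L$.

**(T2)** Let $Z_j$ be independent bounded random vectors, $\mathcal U$ a bounded set, $H$ a 1-Lipschitz function with $H(0)=0$, and $\epsilon_j$ independent random signs. Symmetrization and contraction [BLM, Chapter 11] give
$$\mathbb E\sup_{u\in\mathcal U}\sum_jH(\langle Z_j,u\rangle)\le\sup_{u\in\mathcal U}\sum_j\mathbb EH(\langle Z_j,u\rangle)+2\,\mathbb E\sup_{u\in\mathcal U}\sum_j\epsilon_j\langle Z_j,u\rangle.$$

**(T3)** If $F=\max_u\sum_jf_u(Z_j)$, with $Z_j$ independent and $0\le f_u\le1$, then $F$ is self-bounding. Therefore $\mathbb Ee^F\le e^{(e-1)\mathbb EF}$ [BLM, Theorem 6.12].

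**(T4)** Let $\xi_i\ge0$ be functions of independent variables, each variable affecting at most two of the $\xi_i$. Then $\mathbb E\prod_i\xi_i\le\prod_i(\mathbb E\xi_i^2)^{1/2}$ (Finner [F]).

**Lemma 5.** Let $X=(x_{ij})$ be in model (S), with $s_i=\sum_j\mathbb Ex_{ij}^2\le1$ and $V=\sum_is_i$. Put $\zeta_i=\sum_j\min(1,x_{ij}^2)$. Suppose $g_i$ depends only on row $i$, and $|g_i|\le K\zeta_i$. Then, with probability at least $1-e^{-h}$,
$$\sum_i(g_i-\mathbb Eg_i)\le CK(\sqrt{Vh}+h).$$

*Proof.* Assume $K=1$. We have
$$\mathbb E\zeta_i^2e^{\zeta_i}\le\mathbb Ee^{2\zeta_i}-1\le e^{(e^2-1)s_i}-1\le Cs_i.$$
Taylor's formula gives $\mathbb Ee^{\theta(g_i-\mathbb Eg_i)}\le e^{C\theta^2s_i}$ for $0\le\theta\le1$. By (T4),
$$\mathbb E\exp\Big(\frac\theta2\sum_i(g_i-\mathbb Eg_i)\Big)\le e^{C\theta^2V}.$$
Apply Markov's inequality with $\theta=\min(1,\sqrt{h/V})$. ∎

## 3. Deleting columns at second-order cost

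**Proposition 6.** A deterministic polynomial-time algorithm, given a matrix $Z$, returns $J$ with $\|ZP_{J^c}\|\le40$. Suppose the columns $Z_j$ are independent and $\Sigma=\mathbb EZZ^\top\preceq\mathrm{Id}$. Then, for $h\ge1$, with probability at least $1-e^{-h}$, the set $J$ consists of the columns of norm greater than $1$ and at most $C(\operatorname{tr}\Sigma^2+h)$ others.

The useful feature is that the bound involves $\operatorname{tr}\Sigma^2$, which can be much smaller than $\operatorname{tr}\Sigma$.

*Proof.* **The algorithm.** Delete the columns of norm greater than $1$, and give every other column score zero. While the surviving matrix has norm greater than $40$, do the following.

1. Find a unit vector $u$ with $\sum_{j\text{ surviving}}\langle Z_j,u\rangle^2\ge800$. An approximate top singular vector suffices.
2. Add $\langle Z_j,u\rangle^2$ to the score of each surviving column.
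3. Delete the columns whose score is at least $1$.

No score exceeds $2$, and each round adds at least $800$ to the total score. So the algorithm stops in polynomial time.

For the analysis, replace $Z_j$ by $Z_j\mathbf 1_{\{\|Z_j\|\le1\}}$. This decreases $\Sigma$ in the semidefinite order, so it does not increase $\operatorname{tr}\Sigma^2$. Put
$$k=\lceil\operatorname{tr}\Sigma^2+h\rceil,\qquad\mathcal K=\{v:\|v\|_\infty\le1,\ \|v\|^2\le k\},\qquad M=\max_{v\in\mathcal K}\|Zv\|.$$

**Step 1: $\mathbb EM^2\le34k$.** Let $T$ be a uniformly random set of column indices. For $v\in\mathcal K$,
$$\|Zv\|^2\le k+\sum_{j\ne l}v_jv_l\langle Z_j,Z_l\rangle=k+4\,\mathbb E_T\sum_{j\in T}v_j\langle Z_j,ZP_{T^c}v\rangle.$$
Let $H(x)=\max_{|y|\le1}(xy-2y^2)$. This function is 1-Lipschitz, and $0\le H(x)\le x^2/8$. Moreover,
$$\sum_{j\in T}v_j\langle Z_j,u\rangle\le2k+\sum_{j\in T}H(\langle Z_j,u\rangle).$$

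Fix $T$, condition on the columns outside $T$, and apply (T2) with $\mathcal U=ZP_{T^c}\mathcal K$. The first term of (T2) is at most $\sup_{u\in\mathcal U}\|u\|^2/8\le M^2/8$. By Cauchy–Schwarz, the full expectation of the second term is at most
$$2\sqrt k\Big(\sum_{j\in T,\ l\notin T}\mathbb E\langle Z_j,Z_l\rangle^2\Big)^{1/2}\le2\sqrt{k\operatorname{tr}\Sigma^2}\le2k.$$
Thus $\mathbb EM^2\le k+4(2k+\mathbb EM^2/8+2k)$. Since $M$ is bounded, the claim follows.

**Step 2: a truncated process.** Put
$$f(u)=\sum_j\min(1,\langle Z_j,u\rangle^2),\qquad F=\max_{\|u\|^2\le k}f(u).$$
Given $u$ with $\|u\|^2\le k$, let $v_j$ be $\langle Z_j,u\rangle$ clipped to $[-1,1]$. Then $f(u)=\|v\|^2\le\langle u,Zv\rangle$. If $f(u)>k$, then $\sqrt{k/f(u)}\,v\in\mathcal K$, so $f(u)\le M\sqrt{f(u)}$.

It follows that $F\le k+M^2$ and $\mathbb EF\le35k$. By (T3), $F\le62k$ with probability at least $1-e^{-k}$. On this event, scaling gives
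$$f(u)\le62(k+\|u\|^2)\quad\text{for all }u.\tag{2}$$

**Step 3: counting deletions.** For $\xi=\sum_l\epsilon_l\alpha_l$ with independent random signs,
$$\mathbb E\min(1,\xi^2)\ge\tfrac13\min\Big(1,\sum_l\alpha_l^2\Big).$$
To see this, scale down so that $\sum_l\alpha_l^2\le1$, and use $\min(1,z)\ge2z/3-z^2/9$ and $\mathbb E\xi^4\le3(\mathbb E\xi^2)^2$.

Let $u_1,\dots,u_m$, with $m\le k$, be the vectors of the first $m$ rounds. By (2), the total score after these rounds is at most
$$2\sum_j\min\Big(1,\sum_l\langle Z_j,u_l\rangle^2\Big)\le6\,\mathbb E_\epsilon f\Big(\sum_l\epsilon_lu_l\Big)\le744k.$$
It is also at least $800m$. So there are fewer than $k$ rounds, and they delete at most $744k$ columns. ∎

## 4. A deterministic selection theorem

Fix $1\le d\le N$ and $\beta>0$. Let $B$ be an $N\times N$ positive semidefinite matrix of rank at most $d$, with eigenvalues $b_1\ge b_2\ge\cdots$. For $u>b_1$, put
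$$\Phi_u(B)=\sum_{i\le d}\frac1{u-b_i}=\operatorname{tr}(u-B)^{-1}-\frac{N-d}u.$$
Call $(B,u)$ *$\beta$-good* if $u>b_1$ and $\Phi_u(B)\le1/(6\beta)$. In particular, $(0,6\beta d)$ is $\beta$-good.

**Lemma 7.** Let $(B,u)$ be $\beta$-good. Let $Q\succeq0$ be random, with $\operatorname{rank}(B+Q)\le d$, $\mathbb EQ\preceq\beta\,\mathrm{Id}$ and $\operatorname{tr}\mathbb EQ\le\beta d$. Then $(B+Q,u+6\beta)$ is $\beta$-good with probability at least $2/3$.

*Proof.* Put $u'=u+6\beta$, $G=(u'-B)^{-1}$, and
$$\Delta=\Phi_u(B)-\Phi_{u'}(B)\ge6\beta\sum_{i\le d}(u'-b_i)^{-2}.$$
The hypotheses on $\mathbb EQ$ give $\mathbb E\operatorname{tr}(G^pQ)\le\beta\sum_{i\le d}(u'-b_i)^{-p}$ for $p=1,2$. So $\operatorname{tr}(GQ)+\operatorname{tr}(G^2Q)/\Delta$ has mean at most $1/3$, and it is less than $1$ with probability at least $2/3$.

On that event $u'-B-Q\succ0$, and the Woodbury identity gives
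$$\operatorname{tr}(u'-B-Q)^{-1}\le\operatorname{tr}G+\frac{\operatorname{tr}(G^2Q)}{1-\operatorname{tr}(GQ)}\le\operatorname{tr}G+\Delta.$$
Hence $\Phi_{u'}(B+Q)\le\Phi_u(B)$. ∎

**Proposition 8.** Let $Y$ be a symmetric $N\times N$ matrix and $\lambda>0$. Let $\mathcal E$ be a family of disjoint pairs of indices, with weights $\gamma_e\in(0,1/8]$. Suppose $\|Y\sum_{e\in\mathcal E}P_e\|\le\lambda$ and, for all $e\in\mathcal E$,
$$\operatorname{tr}(YP_eY)\le2\lambda^2\gamma_e,\qquad\|P_eYP_e\|\le\lambda\gamma_e.$$
Then one can find, in deterministic polynomial time, a subfamily $\mathcal H$ of $\lfloor4\sum_e\gamma_e\rfloor$ pairs such that $D=\sum_{e\in\mathcal H}\gamma_e^{-1/2}P_e$ satisfies
$$\|YD\|\le12\lambda,\qquad\|DYD\|\le289\lambda.$$

*Proof.* Let $k=\lfloor4\sum_e\gamma_e\rfloor$. We may assume $k\ge1$. Put
$$d=2k\le N,\qquad\beta_1=8\lambda^2/k,\qquad\beta_2=144\beta_1.$$
We choose pairs $e_1,\dots,e_k$ successively. Write $D_l=\sum_{m\le l}\gamma_{e_m}^{-1/2}P_{e_m}$. We maintain matrices $B_1,B_2$, initially zero. Choosing $e$ at step $l$ adds to them, respectively,
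$$Q_1=\gamma_e^{-1}YP_eY,\qquad Q_2=\gamma_e^{-1}D_{l-1}YP_eYD_{l-1}.$$
Both updates have rank at most two, and after step $l$ we have $B_1=YD_l^2Y$.

The invariant is that $(B_p,6\beta_p(d+l))$ is $\beta_p$-good after step $l$, for $p=1,2$. It implies $\|B_p\|\le18k\beta_p$, that is,
$$\|YD_l\|^2=\|B_1\|\le144\lambda^2,\qquad\|B_2\|\le(144\lambda)^2.$$

At step $l\le k$, the unchosen pairs have total weight $\Gamma\ge k/4-k/8=k/8$. Draw one of them with probabilities $\gamma_e/\Gamma$. Then
$$\mathbb EQ_1\preceq(\lambda^2/\Gamma)\,\mathrm{Id}\preceq\beta_1\mathrm{Id},\qquad\operatorname{tr}\mathbb EQ_1\le2\lambda^2\le\beta_1d.$$
Also $\mathbb EQ_2\preceq D_{l-1}Y^2D_{l-1}/\Gamma$, and this matrix has norm at most $\beta_2$ and rank at most $d$. By Lemma 7, some pair preserves both invariants. We find it by testing all pairs.

Finally, let $L=\sum_l\gamma_{e_l}^{-1/2}P_{e_l}YD_{l-1}$. Then $L^\top L=B_2$, and
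$$DYD=L+L^\top+\sum_{e\in\mathcal H}\gamma_e^{-1}P_eYP_e.$$
The last sum is block diagonal, with norm at most $\lambda$. Hence $\|DYD\|\le289\lambda$. ∎

## 5. Proof of Theorem 2

In model (S), let $X=A/t$, let $U$ be the whole index set, and put $\nu=2$. In model (R), let
$$X=\frac1t\begin{pmatrix}0&A\\A^\top&0\end{pmatrix},$$
let $U$ be either of the two blocks of indices, and put $\nu=1$. In both cases, each nonzero off-diagonal entry $x_{ij}$ has exactly $\nu$ of its endpoints $i,j$ in $U$.

Write $v_{ij}=\mathbb Ex_{ij}^2$, $s_i=\sum_jv_{ij}$, $V=\sum_is_i$, and $s=C_0^{-2}$. For $t\ge C_0\sigma$ we have $s_i\le s$ and $\sum_iv_{ii}\le s$. We will construct $S$ such that $\|X^{S'}\|\le1$ for all $S'\supseteq S$ and, with probability at least $1-3e^{-h}$,
$$|S\cap U|\le R_U+C(\sqrt{Vh}+h),\qquad R_U:=\sum_{i\in U}\Big(1-\prod_j(1-v_{ij})\Big).\tag{3}$$
The set $S$ will not depend on $U$ or $h$. The theorem follows on replacing $h$ by $3h$ and taking a union bound over $U$.

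Fix $\lambda=1/800$ and $\eta=\lambda/160$. Constants $C$ may depend on these two numbers but not on $s$. We choose $s\le\eta^2/2$ sufficiently small at the end.

Call an entry *large* if $|x_{ij}|>\eta$. Let $d_i$ be the number of large entries in row $i$, and let $L=\{i:d_i\ge1\}$. Let $Y=(y_{ij})$ be $X$ with its large entries set to zero. Put
$$r_i^2=\sum_jy_{ij}^2,\qquad w_i=\mathbb Er_i^2,\qquad W=\sum_iw_i.$$

### Step 1: the small entries

Let $T$ be either the upper triangular part of $Y$, including the diagonal, or the strictly lower triangular part. Its entries are independent. Since $\mathbb Ex_{ij}=0$, we have $|\mathbb Ey_{ij}|\le v_{ij}/\eta$. Bounding the absolute row and column sums gives $\|\mathbb ET\|\le s/\eta$. Thus
$$\mathbb ETT^\top\preceq(s+s^2/\eta^2)\,\mathrm{Id}\preceq2s\,\mathrm{Id},\qquad\operatorname{tr}\mathbb ETT^\top\le W.$$
Apply Proposition 6 to both matrices $T/(2\eta)$, and let $S_0$ be the union of the outputs. Then always
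$$\|YP_{S_0^c}\|\le160\eta=\lambda,\tag{4}$$
and with probability at least $1-2e^{-h}$,
$$|S_0|\le\#\{i:r_i>2\eta\}+C(sW+h).\tag{5}$$

### Step 2: choosing the large entries to keep

For a large entry at $e=\{i,j\}$, put $\gamma_e=(1-|x_{ij}|)_+$ and $f_e=f_{ij}=\min(1,4\gamma_e)$. For all other entries put $f_e=0$.

Call a large off-diagonal entry $e$ a *candidate* if $\gamma_e>0$ and both endpoints $l\in e$ satisfy
$$l\notin S_0,\qquad d_l=1,\qquad r_l^2\le\lambda^2\gamma_e,\qquad|y_{ll}|\le\lambda\gamma_e.$$
The candidates are disjoint pairs, and $P_eYP_e$ is diagonal for each of them. By (4), Proposition 8 applies to the candidates with $\gamma_e\le1/8$. Let $\mathcal H$ and $D$ be its output.

Let $\mathcal M$ consist of $\mathcal H$ and all candidates with $\gamma_e>1/8$. Then
$$|\mathcal M|\ge\sum_{e\text{ candidate}}f_e-1.\tag{6}$$
The algorithm returns
$$S=(S_0\cup L)\setminus\bigcup_{e\in\mathcal M}e.$$

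### Step 3: the norm bound

Let $H$ be the union of the pairs in $\mathcal H$. Let $G$ be the diagonal matrix with $G_{ii}=\gamma_e$ for $i\in e\in\mathcal H$, and $G_{ii}=1/8$ otherwise. Thus $G^{-1/2}=D+\sqrt8P_{H^c}$.

Since $S\supseteq S_0$, (1) and (4) give $\|Y^S\|\le2\lambda$. Since $H\cap S=\varnothing$, we have $Y^SD=YD$. Therefore
$$\|G^{-1/2}Y^SG^{-1/2}\|\le289\lambda+2\sqrt8\cdot12\lambda+16\lambda\le373\lambda<\tfrac12.$$
By (1) again, $\pm Y^{S'}\preceq G$ for every $S'\supseteq S$.

Every large entry outside $\mathcal M$ has both endpoints in $S$, because each endpoint of a pair in $\mathcal M$ has only one large entry. So $X^{S'}-Y^{S'}$ consists of disjoint $2\times2$ blocks, of norms $1-\gamma_e$, for some of the pairs $e\in\mathcal M$. Hence $\pm(X^{S'}-Y^{S'})\preceq\mathrm{Id}-G$. Adding the two inequalities gives $\|X^{S'}\|\le1$.

### Step 4: a deterministic bound on the size

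Put $F_i=\sum_jf_{ij}$ and $\varphi_i=1-\prod_j(1-x_{ij}^2)_+$. Every large entry satisfies
$$(1-x_{ij}^2)_+\le(1-\eta^2)f_{ij}.$$
This is clear if $f_{ij}=1$. Otherwise the left side is at most $2\gamma_e=f_{ij}/2$. Consequently,
$$|L\cap U|\le\sum_{i\in U}\big(\varphi_i\mathbf 1_{\{d_i\ge1\}}+(1-\eta^2)F_i\big).\tag{7}$$

Next define
$$b_i=\mathbf 1_{\{|x_{ii}|>\eta\}}+F_i\mathbf 1_{\{d_i\ge2\}}+\mathbf 1_{\{d_i\ge1\}}\min\Big(1,\frac{4r_i^2}{\lambda^2}+\frac{4|y_{ii}|}\lambda\Big).$$
Summing over unordered positions, including diagonal ones, we claim that
$$\sum_{e\text{ not a candidate}}f_e\le|S_0|+\sum_ib_i.\tag{8}$$
The first term of $b_i$ pays for diagonal entries. The second pays for entries with an endpoint $i$ having $d_i\ge2$. Any other non-candidate with $f_e>0$ is the only large entry at each of its endpoints. One of these endpoints either lies in $S_0$ or satisfies $\gamma_e<r_i^2/\lambda^2+|y_{ii}|/\lambda$. In the latter case the third term pays for it. This proves (8).

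We have $|S\cap U|\le|S_0|+|L\cap U|-\nu|\mathcal M|$ and $\sum_{i\in U}F_i\le\nu\sum_ef_e$. Together with (6)–(8), these give
$$|S\cap U|\le\sum_{i\in U}\big(\varphi_i\mathbf 1_{\{d_i\ge1\}}-\eta^2F_i\big)+2\sum_ib_i+3|S_0|+2.$$
On the event (5), therefore,
$$|S\cap U|\le\sum_ig_i+C(sW+h),\tag{9}$$
where
$$g_i=\mathbf 1_{\{i\in U\}}\big(\varphi_i\mathbf 1_{\{d_i\ge1\}}-\eta^2F_i\big)+2b_i+3\cdot\mathbf 1_{\{r_i>2\eta\}}.$$
Each $g_i$ depends only on row $i$, and $|g_i|\le C(d_i+r_i^2)\le C\zeta_i$. So Lemma 5 applies.

### Step 5: expectations

By independence, $\mathbb E\varphi_i\le1-\prod_j(1-v_{ij})$. Let
$$\alpha_{ij}=\mathbb E\big[(1-x_{ij}^2)\mathbf 1_{\{|x_{ij}|\le\eta\}}\big]\ge1-v_{ij}/\eta^2.$$
Then
$$\mathbb E\varphi_i\mathbf 1_{\{d_i=0\}}=\prod_j(\alpha_{ij}+\mathbb Ey_{ij}^2)-\prod_j\alpha_{ij}\ge w_i(1-s/\eta^2)\ge w_i/2.$$
Put $\Psi=\sum_i\mathbb EF_i$. The indices in $U$ carry at least half of $W$ and at least half of $\Psi$. Hence
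$$\sum_{i\in U}\mathbb E\big(\varphi_i\mathbf 1_{\{d_i\ge1\}}-\eta^2F_i\big)\le R_U-\frac W4-\frac{\eta^2\Psi}2.\tag{10}$$

In the second and third terms of $b_i$, an entry contributes only if a *different* entry of row $i$ is large. That event is independent of the contributing entry and has probability at most $s_i/\eta^2$. Thus
$$\mathbb Eb_i\le C\big(v_{ii}+s\,\mathbb EF_i+sw_i+s_i\sqrt{v_{ii}}\big).$$
Here $\sum_iv_{ii}\le1$, and $\sum_is_i\sqrt{v_{ii}}\le\sqrt V$ by Cauchy–Schwarz.

If $r_i>2\eta$, then $\sum_{j\ne l}y_{ij}^2y_{il}^2\ge r_i^4-\eta^2r_i^2\ge12\eta^4$. Markov's inequality gives $\mathbb P(r_i>2\eta)\le Cw_i^2\le Csw_i$.

Combine these estimates with (9), (10) and Lemma 5. With probability at least $1-3e^{-h}$,
$$|S\cap U|\le R_U-\Big(\frac14-Cs\Big)W-\Big(\frac{\eta^2}2-Cs\Big)\Psi+C(\sqrt{Vh}+h).$$
Choose the absolute constant $s$ so that both coefficients in parentheses are nonnegative. This proves (3). ∎

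## 6. Proof of Theorem 1

Put $\ell=\log\frac1{1-\varepsilon}$, $t=(1+\delta)\sqrt{n/\ell}$, and $a=n/t^2=\ell/(1+\delta)^2$. Since $\sigma^2\le n$, Theorem 2 applies when $\varepsilon_0$ is small enough. We have $V(t)\le2\varepsilon n$. Also,
$$e^{-a}-e^{-\ell}\ge e^{-\ell}(\ell-a)\ge\delta\varepsilon/4,\qquad e^{-a}-(1-a/n)^n\le a^2/(2n).$$
Therefore
$$R(t),\,R'(t)\le n\big(1-(1-a/n)^n\big)\le\varepsilon n-\delta\varepsilon n/4+1.$$

Take $h=2c\delta^2\varepsilon n$ with $c$ small. If $h<1$, the asserted probability is negative and there is nothing to prove. Otherwise Theorem 2 gives $|I|,|J|\le\varepsilon n$ with probability at least $1-e^{-h}$. Enlarge both sets to size $\lfloor\varepsilon n\rfloor$.

For the converse, use the example following Theorem 2, with $\sigma_{ij}=1$ and $\tau=(1-\delta)\sqrt{n/\ell}$. The proportion of nonzero rows converges in probability to $1-e^{-\ell/(1-\delta)^2}>\varepsilon$. So, with probability tending to one, every permitted modification leaves an entry of magnitude $\tau$. ∎

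## 7. Proofs of Theorem 3 and Corollary 4

**Proposition 9.** Let $X$ be $N\times N$ in model (S), with $N\ge2$ and $\mathbb Ex_{ij}^2\le1/N$. Let $r\ge1$. There is a random set $S_*$ with
$$\mathbb E\big[e^{|S_*|}\mathbf 1_{\{S_*\ne\varnothing\}}\big]\le N^{-r}$$
such that the following holds with probability at least $1-e^{-rN}$. For all $S\supseteq S_*$ and all $I$, the matrix $B=P_IX^SP_I$ satisfies $\|B\|\le C(r+\rho^2)$, where $\rho$ is the largest row norm of $B$.

*Proof.* A *scale vector* is a vector $a\in\{1,2,4,\dots\}^N$ with $\sum_ia_i\le3N$. There are at most $\binom{3N}N\le8^N$ of them. Every unit vector $u$ has a scale vector with $Nu_i^2\le a_i$ for all $i$.

For $i\ne j$, put $z_{ij}=x_{ij}\sqrt{a_ia_j}$. Call the pair *light* if $|z_{ij}|\le1$, *heavy* if $|z_{ij}|>\min(a_i,a_j)$, and *intermediate* otherwise. We bound the contribution of each class to $N|u^\top Bu|$. The diagonal contributes at most $N\rho$.

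**Heavy pairs.** These satisfy $|z_{ij}|\le x_{ij}^2\max(a_i,a_j)$. Their contribution is at most $\sum_{i,j}B_{ij}^2(a_i+a_j)\le6N\rho^2$.

**Light pairs.** Let $\Lambda_{ij}=z_{ij}\mathbf 1_{\{|z_{ij}|\le1\}}$, with zero diagonal. We have $|\mathbb E\Lambda_{ij}|\le\mathbb Ez_{ij}^2$ and $\sum_{i\ne j}\mathbb Ez_{ij}^2\le9N$. For sign vectors $\alpha,\beta$, the quantity $\alpha^\top\Lambda\beta$ is a sum of independent terms bounded by $2$. Its mean is at most $9N$ in absolute value, and its variance is at most $18N$.

Apply Bernstein's inequality and a union bound over the at most $32^N$ triples $(a,\alpha,\beta)$. With probability at least $1-e^{-rN}$, all of them satisfy $|\alpha^\top\Lambda\beta|\le CrN$. By convexity this extends to $\alpha,\beta\in[-1,1]^N$.

Take $\alpha_i=\mathbf 1_{\{i\in I\}}u_i\sqrt{N/a_i}$. The light contribution is $|\alpha^\top\Lambda\alpha-(P_S\alpha)^\top\Lambda P_S\alpha|\le2CrN$.

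**Intermediate pairs.** A *pattern* $\omega$ consists of a power of two $b\ge2$, a nonempty index set $T$, and powers of two $a_i\ge b$ for $i\in T$ with sum at most $3N$. Put
$$\kappa(\omega)=\sum_{i\in T}\log a_i,\qquad\tau(\omega)=13\kappa(\omega)+2N/b^2+(r+4)\log N.$$
Let $\theta=(\log b)/b$. For a pair $p=\{i,j\}\subseteq T$ with $\min(a_i,a_j)=b$, set
$$\psi_p^\omega=\theta|z_{ij}|\mathbf 1_{\{1<|z_{ij}|\le b\}}.$$
For other pairs set $\psi_p^\omega=0$.

For $1\le z\le b$ we have $e^{\theta z}\le ez$. Indeed, $\theta z\le1$ if $z\le e$, and $\theta\le(\log z)/z$ if $z\ge e$. Hence $e^{\theta z}-1\le e\theta z^2$, and
$$\sum_p\mathbb E(e^{\psi_p^\omega}-1)\le e\theta\sum_{j:\,a_j=b}\ \sum_{i\in T}\frac{ba_i}N\le9\kappa(\omega).\tag{11}$$

Start with $S_*=\varnothing$. While some pattern satisfies $\sum_{p\not\subseteq S_*}\psi_p^\omega>\tau(\omega)$, take the first such pattern in a fixed order and add its set $T$ to $S_*$. No pattern is used twice, and each pair contributes to at most one used pattern. So if $\Omega$ is the set of used patterns, then
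$$\prod_p\Big(1+\sum_{\omega\in\Omega}(e^{\psi_p^\omega}-1)\Big)\ge\prod_{\omega\in\Omega}e^{\tau(\omega)}.$$
For fixed $\Omega$, independence, (11) and Markov's inequality bound the probability of this by $\prod_{\omega\in\Omega}e^{9\kappa(\omega)-\tau(\omega)}$.

Since $|T|\le2\kappa(\omega)$, and since $\sum_{a\ge b}a^{-2}\le2/b^2$ over powers of two,
$$\sum_\omega e^{|T|+9\kappa(\omega)-\tau(\omega)}\le N^{-r-4}\sum_be^{-2N/b^2}(1+2/b^2)^N\le\frac{\log_2(3N)}{N^{r+4}}\le\frac1{2N^r}.$$
Summing over nonempty $\Omega$ gives
$$\mathbb E\big[e^{|S_*|}\mathbf 1_{\{S_*\ne\varnothing\}}\big]\le e^{1/(2N^r)}-1\le N^{-r}.$$

Now let $a$ be the scale vector of $u$. For each power of two $b$ with $2\le b\le\max_ia_i$, let $\omega_b$ be the pattern obtained by restricting $a$ to $\{i:a_i\ge b\}$. Since the procedure has stopped and $S\supseteq S_*$, the intermediate pairs contribute at most
$$2\sum_b\frac b{\log b}\,\tau(\omega_b)\le C\sum_ia_i+CN+CrN\le C'rN.$$
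Here we used $\sum_{2\le b\le x}b/\log b\le Cx/\log x$ for $x\ge2$, the sum being over powers of two. Adding the contributions proves the proposition. ∎

**Proof of Theorem 3.** Form $X$ as in Section 5, with $t=10q$. Its size is $N\in\{n,2n\}$. Its variances are at most $1/N$, and they sum to at most $1/100$ in each row. Part (a) follows from Proposition 9, because $S_*=\varnothing$ with probability at least $1-N^{-r}$.

For (b) we may assume $h\le N$, since otherwise we can zero out the whole matrix.

Consider any fixed set of entries in row $i$, and let $m\ge1$. Suppose that at least $m$ of them must be deleted to bring their sum of squares down to at most $1$. Then, summing over this set,
$$\sum_j\min(1,mx_{ij}^2)\ge m.$$
This is clear if the $m$-th largest square is at least $1/m$. Otherwise, the entries remaining after the $m-1$ largest are deleted already contribute more than $m$. By (T1), the event has probability at most $(e/100)^m$.

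Let $p_i$ be the probability that row $i$ of $X$ has norm greater than $1$, so that $\sum_ip_i\le\mu$. Let $m_i$ be the least number of deletions that brings its squared norm down to at most $2$.

Reveal the row from left to right, and delete the first entry at which the running sum of squares exceeds $1$. Such an entry exists with probability $p_i$. Conditionally on its position, the later entries have their original joint law. Applying the preceding estimate to them gives
$$\mathbb P(m_i\ge m)\le p_i(e/100)^{m-1}\qquad(m\ge1).$$
Thus $\mathbb Ee^{2m_i}\le1+10p_i$, and (T4) yields $\mathbb Ee^{\sum_im_i}\le e^{5\mu}$.

Apply Proposition 9 with $r=1$. With probability at least $1-3e^{-h}$, its conclusion holds, $|S_*|\le h$, and $\sum_im_i\le5\mu+h$. Let $S$ consist of $S_*$ and both endpoints of the $m_i$ deleted entries in each row $i$. Then $|S|\le10\mu+3h$, and every row of $X^S$ has squared norm at most $2$. Hence $\|X^S\|\le C$. ∎

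**Proof of Corollary 4.** (a) Take $q^2=16n/\varepsilon$. Markov's inequality gives $\mu\le\varepsilon n/8$. By (T4), the number $\xi$ of lines of norm greater than $q$ satisfies $\mathbb Ee^\xi\le e^{(e^2-1)\mu/2}$. So $\xi\le\varepsilon n$ with probability at least $1-e^{-\varepsilon n/2}$. On this event all those lines are deleted, and Theorem 3(a) applies.

(b) Take $q^2=LK^2n$ with $L=C\log(1/\varepsilon)/\log\log(1/\varepsilon)$. By (T1), $\mu\le2n(e/L)^L$, which is at most $c\varepsilon n$ when $C$ is large. Apply Theorem 3(b) with $h=c\varepsilon n$ and $c$ small. If $h<1$, the assertion is vacuous. ∎

For fixed $K$, the dependence on $\varepsilon$ in Corollary 4(b) is optimal. Take entries equal to $\pm\sqrt n$ with probability $1/(2n)$ each, and zero otherwise. The squared row norms, divided by $n$, are then asymptotically Poisson with mean one. For fixed $\varepsilon$ and with probability tending to one, more than $\varepsilon n$ rows have squared norm at least $cn\log(1/\varepsilon)/\log\log(1/\varepsilon)$.
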